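\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\dA}{d_{\mathcal A}}
\newcommand{\dR}{d_{\mathcal R}}

\title{Optimal Experimentation on Endogenous Graphs\\ by Assignment at First Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
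\maketitle

\begin{abstract}
We consider estimation of the total treatment effect when the interference graph is unknown and changes with treatment. We assume that the observed graph records every randomization unit whose treatment an analysis unit consults, and that analysis units arrive in random order. Edge formation and outcomes are otherwise arbitrary. We propose a design that fixes each treatment at first contact, together with a tuning-free estimator that is exactly unbiased and has finite-sample confidence intervals. With $n$ analysis units and maximum degrees $\dA$ and $\dR$, its variance is $O(\dA\dR/n)$. This is the minimax rate, and it would be the minimax rate even if the graph were fixed and known. In contrast, the best design that draws treatments in advance has risk of order $\min\{1,2^{\dA}\dR/n\}$. The same estimator is rate-optimal when only the average overlap between neighborhoods is bounded. A variant allows simultaneous sessions and time-varying outcomes, and is asymptotically normal.
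\end{abstract}

\section{Introduction}
\subsection{Background}
A platform that tests a change to its items, sellers or groups usually wants to know what would happen to its users if the change were launched everywhere. This total treatment effect (TTE) is hard to estimate because each user meets many randomized units, some treated and some not. If the graph of who meets whom is fixed and known, assignments can be correlated along it so that many users see only one version of the product \citep{ugander,cgd}.

Often the graph is neither fixed nor known. A user who is shown a discounted listing follows different links than she otherwise would, so the edges are themselves outcomes of the experiment. \citet{wbc} formalized such endogenous graphs and showed that they can bias standard estimators. They restored unbiasedness under three assumptions. Outcomes are linear in exposure, each edge responds only to the treatment of its own randomization unit, and a known anchor subgraph survives treatment. They left open more general edge formation, more general outcomes, and valid confidence intervals. Behind these problems lies a basic question: how much precision must be lost because the graph does not yet exist when the experiment is designed?

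\subsection{Our Contributions}
We show that, in the worst case over graphs with given degrees, the loss is only a constant factor. This holds provided that contacts are fully logged and that treatments can be assigned as randomly ordered analysis units arrive. No outcome model, anchor subgraph or pre-treatment data is needed.

In our design, each arriving analysis unit draws an arm and passes it to every randomization unit that it is the first to contact. Later arrivals may therefore meet treatments that are not their own. Discarding them creates a selection bias that depends on the unobserved counterfactual graphs. We remove this bias exactly by weighting each unit by the conditional probability that it arrived first. The weights turn out to be negatively dependent on every graph, which gives a conservative variance estimator and finite-sample confidence intervals with no sparsity assumption (Theorem~\ref{thm:main}).

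The variance is $O(\dA\dR/n)$. It is also $O(\kappa\log(e/\kappa))$, where $\kappa$ bounds the fraction of pairs of analysis units whose neighborhoods overlap (Theorem~\ref{thm:var}). Neither the design nor the estimator uses these quantities. Both rates are minimax over all sequential designs and all estimators, including the logarithm. Designs drawn in advance pay an exponential price in $\dA$ (Theorem~\ref{thm:minimax}). Finally, we give an explicit estimator for experiments run in $O(\log n)$ waves, with simultaneous sessions and arbitrary changes in outcomes between waves (Theorem~\ref{thm:waves}).

Our assumptions neither contain nor are contained in those of \citet{wbc}. Their method applies to an ordinary Bernoulli experiment and needs only the edges that form. Ours replaces their models of behavior with requirements on how the experiment is run and logged. We show that none of these requirements can simply be dropped.

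\subsection{Related Work}
For a known, fixed graph and arbitrary outcomes, the Conflict Graph Design of \citet{cgd} has variance $O(\lambda/n)$, where $\lambda$ is the largest eigenvalue of a conflict graph. We take from it the idea that units request an exposure and that conflicts are settled by priority. There, the priorities, the sampling rate and the weights are all computed from the graph. For bounded outcomes we obtain the same rate without knowing the graph. \citet{khs} and \citet{ka} develop minimax theory for fixed graphs, and give better bounds on particular known graphs. Our first lower bound is of the same type as their independent-set and sampling-rank bounds. \citet{ka} also prove an exponential penalty for designs chosen without knowledge of cluster memberships, and our bound for advance designs is a bipartite counterpart. What is new here is that sequential assignment removes this penalty.

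Treatment-dependent networks have been studied under outcome models by \citet{comola}, \citet{gao} and \citet{wbc}, the last building on \citet{harshaw}. On unknown graphs, \citet{yu} and \citet{cortez} estimate the TTE from baselines or repeated measurements under additive or low-degree models. \citet{savje} estimate average direct effects under a condition similar to $\kappa\to0$. \citet{zhou} assign treatments as a network is revealed, in order to improve balance.

Our estimator applies the unordering principle of \citet{murthy}, which \citet{thompson} used in adaptive web sampling. The partial order on which we condition is a heap in the sense of \citet{viennot}. Negative dependence comes from an inequality of \citet{fishburn}, and our intervals use a product bound like those of \citet{wsr}. We know of no earlier design that attains the known-graph rate for the TTE on endogenous graphs with arbitrary outcomes.

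\subsection{Outline of the Paper}
Section~\ref{sec:setup} gives the model and Section~\ref{sec:design} the design. Section~\ref{sec:est} presents the estimator, its guarantees and the lower bounds. Section~\ref{sec:waves} treats experiments run in waves, Section~\ref{sec:uni} treats unipartite graphs, and Section~\ref{sec:conc} lists open problems. The proofs are in the appendix.

\section{Setup}\label{sec:setup}
Let $\cA$ be a set of $n\ge2$ analysis units and $\cR$ a finite set of randomization units. Each $r\in\cR$ receives a single treatment $T_r\in\{0,1\}$, which is the same for everyone who encounters it. Under the assignment $\T$, unit $a$ has neighborhood $\cR_a(\T)\subset\cR$ and outcome $Y_a(\T)$. Both functions are fixed and unknown. We observe their realized values $R_a$ and $y_a$. The target is
\[
\mu=\frac1n\sum_a\,[Y_a(\one)-Y_a(\zero)].
\]

\begin{defi}\label{def:sc}
An endogenous bipartite graph is \emph{self-contained} if, whenever $\T'$ agrees with $\T$ on $\cR_a(\T)$, we have $\cR_a(\T')=\cR_a(\T)$ and $Y_a(\T')=Y_a(\T)$.
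\end{defi}

In probabilistic language, each neighborhood is a stopping set that determines the outcome. We assume this throughout. Every exogenous interference graph is self-contained, and so is the following class of examples.

\begin{example}\label{ex:tree}
During the session of user $a$, the platform looks up the treatments of some items, one at a time. The next item, the decision to stop and the final outcome are arbitrary functions of the answers so far. Let $\cR_a(\T)$ be the set of items looked up. Changing the treatment of any other item leaves the session unchanged, so Definition~\ref{def:sc} holds. A single treatment may redirect the whole remaining session, and the edge $(a,r)$ may depend on the treatments of many units other than $r$.
\end{example}

\begin{remark}
The log must include near misses. If an item is considered and then hidden because of its treatment, it belongs to $\cR_a(\T)$. Our degrees can therefore exceed those of the graph of visible interactions.
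\end{remark}

The definition of \citet{wbc} asks only that the outcome be determined by the realized neighborhood and its treatments. That alone is too weak.

\begin{example}
Give each $a$ its own unit $r_a$. Let $\cR_a(\T)=\{r_a\}$ if $\T$ is constant, and let $\cR_a(\T)=\emptyset$ otherwise. Let every outcome equal $\theta_1$ under $\one$, $\theta_0$ under $\zero$, and $0$ otherwise. All degrees are at most one, yet no assignment reveals both $\theta_1$ and $\theta_0$. As in \citet{basse}, no design admits a consistent estimator.
\end{example}

We use several measures of sparsity. Let $\dA$ bound $|\cR_a(\T)|$ and let $\dR$ bound $|\{a:r\in\cR_a(\T)\}|$, for all $a$, $r$ and $\T$. Define the maximum and average overlap by
\begin{align*}
\Delta&=\max_{a,\T,\T'}\big|\{b\ne a:\cR_a(\T)\cap\cR_b(\T')\ne\emptyset\}\big|,\\
\kappa&=\frac1n+\frac1{n^2}\max_{\T,\T'}\big|\{(a,b):a\ne b,\ \cR_a(\T)\cap\cR_b(\T')\ne\emptyset\}\big|.
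\end{align*}
Then $\Delta\le\dA\dR$ and $\kappa\le(\Delta+1)/n$. Finally, let $\lambda$ be the largest eigenvalue of the $0$--$1$ matrix $H$ with $H_{ab}=1$ when $a=b$ or when $\cR_a(\T)\cap\cR_b(\T')\ne\emptyset$ for some $\T,\T'$. On an exogenous graph, $H$ is the conflict graph of the TTE.

\section{Assignment at First Contact}\label{sec:design}
Analysis units arrive one at a time, in uniformly random order. This can be an assumption about traffic, or it can be enforced through enrollment. For a partial assignment $\sigma$ and $z\in\{0,1\}$, let $\sigma^z$ be the full assignment that gives $z$ to every unassigned unit.

\begin{defi}[First-contact design]
Draw independent $\mathrm{Bernoulli}(1/2)$ arms $Z=(Z_a)_{a\in\cA}$, independently of the order. Start with $\sigma$ empty. When $a$ arrives, run its session under $\sigma^{Z_a}$. Then permanently assign $Z_a$ to the unassigned members of $R_a=\cR_a(\sigma^{Z_a})$. At the end, assign $0$ to all units never contacted.
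\end{defi}

In Example~\ref{ex:tree}, this amounts to answering each new lookup with the current user's arm and storing the answer. The final assignment $\T$ agrees on $R_a$ with the assignment under which $a$'s session ran. By Definition~\ref{def:sc}, we observe exactly $\cR_a(\T)$ and $Y_a(\T)$ for this one vector $\T$.

\section{An Unbiased and Optimal TTE Estimator}\label{sec:est}
\subsection{Estimation Strategy}
Let $s_a=2Z_a-1$. The first arrival is a uniformly random unit that sees only its own arm, so its value of $2s_ay_a$ is unbiased for $\mu$. We improve this one-observation estimator by averaging it over arrival orders that would have produced the same data.

Say that $a$ and $b$ \emph{overlap} if $R_a\cap R_b\ne\emptyset$. Let $P$ be the partial order on $\cA$ generated by setting $a\prec b$ whenever $a$ overlaps $b$ and arrives before it. A \emph{linear extension} of $P$ is a listing of $\cA$ that respects $\prec$. Define
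\begin{equation}\label{eq:est}
W_a=n\cdot\frac{\#\{\text{linear extensions of $P$ that begin with $a$}\}}{\#\{\text{linear extensions of $P$}\}},
\qquad
\hat\mu=\frac2n\sum_aW_as_ay_a.
\end{equation}
Only minimal elements of $P$ have positive weight. The other units contribute through their edges, which tell us how much weight each minimal unit should carry.

\begin{example}
Suppose that $a$ and $b$ share their only neighbor and that $c$ overlaps neither. If $a$ precedes $b$, the linear extensions are $abc$, $acb$ and $cab$, so $(W_a,W_b,W_c)=(2,0,1)$. Equal weights on the two minimal units would give $c$ half of the total weight instead of a third.
\end{example}

\subsection{Unbiasedness and Confidence Intervals}
Define the observable quantities
\[
\hat V=\frac8{n^2}\sum_aW_a^2y_a^2,\qquad Q=\frac1{n^2}\sum_aW_a^2,\qquad J=1+\lfloor\log_2(1/Q)\rfloor .
\]
The number $1/Q\in[1,n]$ acts as an effective sample size. The first theorem places no restriction on the degrees.

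\begin{theorem}\label{thm:main}
Under the first-contact design on any self-contained graph:
\begin{enumerate}
\item $\E\hat\mu=\mu$;
\item $\Var(\hat\mu)\le\E\hat V$;
\item if all outcomes lie in $[-M,M]$, then for every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
|\hat\mu-\mu|\le8M\sqrt{Q\,\log\frac{2J(J+1)}{\alpha}} .
\]
\end{enumerate}
\end{theorem}

The second theorem bounds the variance and, through $\E Q$, the length of the interval. Write $S^2=\frac1{2n}\sum_a[Y_a(\one)^2+Y_a(\zero)^2]$.

\begin{theorem}\label{thm:var}
Under the first-contact design on any self-contained graph,
\[
\Var(\hat\mu)\le\E\hat V\le\frac{8e(\Delta+1)S^2}{n},
\qquad
\E Q\le\min\Big\{\frac{e(\Delta+1)}n,\ \frac{e\lambda}n,\ 4\kappa\log\frac e\kappa\Big\}.
\]
If all outcomes lie in $[-M,M]$, then also $\Var(\hat\mu)\le8M^2\,\E Q$. In particular, for bounded outcomes $\hat\mu$ is consistent whenever $\kappa\to0$.
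\end{theorem}

\begin{remark}[Computation]\label{rem:mc}
There is no need to count linear extensions. They can be sampled exactly in expected polynomial time \citep{huber}. Replace $W_a$ by $n$ times the fraction of $B$ independent samples that begin with $a$. Then Theorem~\ref{thm:main} remains exactly true, and $\E Q$ grows by at most $1/B$.
\end{remark}

\subsection{Minimax Optimality}
An \emph{advance design} draws $\T$ before seeing any edges or outcomes. A \emph{sequential design} may choose $T_r$ at any time up to the first contact with $r$, using everything observed so far. In either case the estimator may be any function of the data. The minimax risk is the smallest worst-case mean squared error over designs and estimators. The worst case ranges over self-contained graphs with outcomes in $[-M,M]$, and over the finite set $\cR$, which the experimenter knows.

\begin{theorem}\label{thm:minimax}
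Let $\dA\ge1$, $2\le\dR\le n$ and $3/n\le\kappa_0\le1$. Up to absolute constant factors, the minimax risks are as follows.
\begin{enumerate}
\item For degrees at most $\dA$ and $\dR$, and sequential designs with random arrival,
\[
M^2\min\{1,\ \dA\dR/n\}.
\]
The lower bound holds on a single exogenous graph known to the experimenter.
\item For the same graphs and advance designs,
\[
M^2\min\{1,\ 2^{\dA}\dR/n\}.
\]
The same rate holds for sequential designs under a worst-case arrival order.
\item For graphs with $\kappa\le\kappa_0$, and sequential designs with random arrival,
\[
M^2\kappa_0\log(e/\kappa_0).
\]
\end{enumerate}
The first-contact design with the estimator \eqref{eq:est} attains the rates in parts 1 and 3.
\end{theorem}

For example, suppose that both degrees equal $d$. Advance designs allow uniformly consistent estimation only if $d\,2^d=o(n)$, while first contact allows it whenever $d=o(\sqrt n)$. Part 2 shows that sequential assignment and random arrival are both needed for this gain.

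\section{Simultaneous Sessions and Time-Varying Outcomes}\label{sec:waves}
Real sessions run at the same time, and outcomes drift. We now allow both. The experiment has $2L$ successive waves, each of which ends before the next begins. A unit's session is a decision tree as in Example~\ref{ex:tree}, and each lookup in the tree occurs at a specified time within the wave. Sessions in a wave may interleave in any way, with ties broken by a fixed ordering of $\cA$. The tree and its timing are the same in every wave. The outcome $Y_a(\T,k)\in[-M,M]$ is an arbitrary function of the answers to the lookups and of the wave $k$. The target is the average TTE over the first half of the experiment,
\[
\bar\mu=\frac1{nL}\sum_a\sum_{k=1}^L[Y_a(\one,k)-Y_a(\zero,k)].
\]
It equals $\mu$ when outcomes do not drift.

Here we need a known sparsity bound $D\ge2$. For all $a$ and $\T$, at most $D-1$ other analysis units may be able to contact $\cR_a(\T)$, each under an assignment of its own. If each $r$ can be contacted by at most $\bar d_{\cR}$ analysis units in total, then $D=1+\dA\bar d_{\cR}$ suffices.

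Enroll each analysis unit independently with probability $h$, in a uniformly random wave and with a fair random arm. Units that are not enrolled take no part. As before, each randomization unit takes the arm of its first contact. Form the connected components of the overlap graph on the enrolled units. Call $a$ \emph{eligible} if it lies in waves $1,\dots,L$ and no other member of its component does. Let $j_a$ be the number of distinct waves occupied by those other members. Define
\[
\widetilde W_a=\frac2h\binom{2L}{j_a}\Big/\binom{L}{j_a}\quad\text{if $a$ is eligible},
\qquad \widetilde W_a=0\quad\text{otherwise}.
\]
Let $\tilde\mu$ and $\tilde V$ be $\hat\mu$ and $\hat V$ with $\widetilde W_a$ in place of $W_a$. Computing them requires only a search for connected components.

\begin{theorem}\label{thm:waves}
Let $L\ge\log_2n$ and $h=\eta/D$, where $0<\eta\le1/(4e)$.
\begin{enumerate}
\item We have
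\[
|\E\tilde\mu-\bar\mu|\le\frac{2M}{n^2},\qquad
\Var(\tilde\mu)\le\E\tilde V+\frac{32M^2}{n^2},\qquad
\E\tilde V\le\frac{16eM^2D}{\eta n}.
\]
\item Fix $M$ and $\eta\le1/2000$. Along any sequence of experiments with $(n/D)^{4/3}\Var(\tilde\mu)\to\infty$,
\[
\frac{\tilde\mu-\bar\mu}{\sqrt{\Var(\tilde\mu)}}\xrightarrow{d}\mathcal N(0,1),
\qquad
\frac{\tilde V-\E\tilde V}{\Var(\tilde\mu)}\xrightarrow{p}0 .
\]
Hence $\tilde\mu\pm z_{1-\alpha/2}\sqrt{\tilde V}$ has asymptotic coverage at least $1-\alpha$.
\end{enumerate}
\end{theorem}

The resulting rate $\dA\bar d_{\cR}/n$ is again optimal, since the first lower bound of Theorem~\ref{thm:minimax} uses an exogenous graph and applies however $\T$ is chosen. When the variance has order $D/n$, asymptotic normality requires only $D/n\to0$. We have not optimized the constants.

\section{Endogenous Unipartite Graphs}\label{sec:uni}
The results above include the case $\cA=\cR$. If in-degrees and out-degrees are at most $d$, the variance of $\hat\mu$ is $O(d^2/n)$. In this setting one often wants direct or spillover effects as well. Specify two assignments $\mathbf t^{a,1}$ and $\mathbf t^{a,0}$ for each $a$. For the direct effect, $\mathbf t^{a,1}$ treats only $a$ and $\mathbf t^{a,0}=\zero$. Modify the design so that, when $a$ arrives, unassigned units take their values from $\mathbf t^{a,Z_a}$.

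\begin{corollary}\label{cor:uni}
Under the modified design, Theorem~\ref{thm:main} holds with $\mu$ replaced by $\frac1n\sum_a[Y_a(\mathbf t^{a,1})-Y_a(\mathbf t^{a,0})]$. If all outcomes lie in $[-M,M]$, then $\Var(\hat\mu)\le8eM^2\lambda/n$.
\end{corollary}

\section{Conclusion}\label{sec:conc}
With logged contacts and random arrival, the TTE can be estimated on an unknown endogenous graph at the same worst-case rate as on a known exogenous one. Several questions remain. Our variance estimators are conservative, and we prove asymptotic normality only for the wave estimator. Outcomes may drift between waves, but the rules that generate contacts may not. Finally, one session affects another only through the treatments it fixes. Shared inventory and other channels that carry state between sessions lie outside our model.

\appendix
\section{Proofs}

\subsection{Unbiasedness and Confidence Intervals}

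\begin{lemma}\label{lem:swap}
If $a$ is minimal in $P$, then $y_a=Y_a(Z_a\one)$. With $Z$ held fixed, running the design in the order of any linear extension of $P$ produces the same neighborhoods and the same $P$. Consequently, given $(Z,P)$, the arrival order is a uniformly random linear extension of $P$.
\end{lemma}

\begin{proof}
If $a$ is minimal, no member of $R_a$ was assigned before $a$ arrived. So $Z_a\one$ agrees with $\sigma^{Z_a}$ on $R_a$, and Definition~\ref{def:sc} gives the first claim.

Suppose that $a$ arrives in state $\sigma$ and leaves state $\sigma_1$, and that the next arrival $b$ does not overlap $a$. The vectors $\sigma^{Z_b}$ and $\sigma_1^{Z_b}$ agree outside $R_a$, hence on $R_b$. So $b$ has the same neighborhood if it arrives in state $\sigma$. It then leaves a state $\sigma_2$ that differs from $\sigma$ only on $R_b$. Since $\sigma_2^{Z_a}$ agrees with $\sigma^{Z_a}$ on $R_a$, unit $a$ also keeps its neighborhood if it arrives second. The state after both arrivals is the same in the two orders. Swapping $a$ and $b$ therefore changes no neighborhood and does not change $P$.

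Any two linear extensions are connected by swaps of adjacent incomparable elements, and incomparable elements do not overlap. This proves the second claim. Conversely, any order that produces $P$ is a linear extension of $P$. The last claim follows because all orders are equally likely given $Z$.
\end{proof}

An \emph{up-set} is a subset of a partial order that is closed upward. Let $e(A)$ be the number of linear extensions of the order induced on $A$, with $e(\emptyset)=1$, and let $v(A)=e(A)/|A|!$. The inequality of \citet{fishburn} states that
\begin{equation}\label{eq:fish}
v(A\cup B)\,v(A\cap B)\ge v(A)\,v(B)\qquad\text{for all up-sets $A,B$.}
\end{equation}
See also \citet[Theorem 7.4]{chanpak}.

\begin{lemma}\label{lem:neg}
We have $\sum_aW_a=n$ and $\E[W_a\mid Z]=1$. For every $A\subset\cA$, $\E[\prod_{a\in A}W_a\mid Z]\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:swap}, $W_a=n\,\PP(a\text{ is first}\mid Z,P)$. This gives the two identities. Let $A=\{a_1,\dots,a_k\}$. We claim that
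\begin{equation}\label{eq:prod}
\prod_{a\in A}W_a\le\frac{n!}{(n-k)!}\,\PP(\text{the order begins }a_1,\dots,a_k\mid Z,P).
\end{equation}
The left side vanishes unless every $a_i$ is minimal, so assume this. Then $W_{a_i}=v(\cA\setminus\{a_i\})/v(\cA)$, and the right side of \eqref{eq:prod} equals $v(\cA\setminus A)/v(\cA)$. Apply \eqref{eq:fish} to the up-sets $\cA\setminus\{a_k\}$ and $\cA\setminus\{a_1,\dots,a_{k-1}\}$. Their union is $\cA$ and their intersection is $\cA\setminus A$, so \eqref{eq:prod} follows by induction on $k$. Its right side has conditional mean $1$ given $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_a=s_aY_a(Z_a\one)$. These variables are independent, are functions of $Z$, and satisfy $\frac2n\sum_a\E x_a=\mu$. By Lemma~\ref{lem:swap}, $W_as_ay_a=W_ax_a$. Lemma~\ref{lem:neg} then gives $\E[\hat\mu\mid Z]=\frac2n\sum_ax_a$, which proves part 1.

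Let $\Gamma$ be the covariance matrix of $(W_a)$ given $Z$. By Lemma~\ref{lem:neg}, its off-diagonal entries are nonpositive and its rows sum to zero. Hence
\[
x^\top\Gamma x=\sum_{\{a,b\}:\,a\ne b}(-\Gamma_{ab})(x_a-x_b)^2\le2\sum_a\Gamma_{aa}x_a^2 .
\]
The law of total variance now gives part 2:
\[
\Var(\hat\mu)\le\frac8{n^2}\sum_a\E[(W_a^2-1)x_a^2]+\frac4{n^2}\sum_a\E x_a^2\le\E\hat V.
\]

For part 3, let $f_a=(1+x_a/M)/2\in[0,1]$, $\hat\theta=\frac1n\sum_aW_af_a$ and $\theta=\frac1n\sum_a\E f_a$. Then $\hat\mu-\mu=4M(\hat\theta-\theta)$. Fix $t>0$. Expanding the product, applying Lemma~\ref{lem:neg} to each term, and using independence of the $f_a$ gives
\[
\E\prod_a\Big(1+\frac{tW_af_a}n\Big)\le\E\prod_a\Big(1+\frac{tf_a}n\Big)\le e^{t\theta}.
\]
Since $\log(1+u)\ge u-u^2/2$ for $u\ge0$, we obtain $\E\exp\{t(\hat\theta-\theta)-t^2Q/2\}\le1$. The same argument for $1-f_a$, together with $\sum_aW_a=n$, gives this bound with $\theta-\hat\theta$ in place of $\hat\theta-\theta$. By Markov's inequality, for any $\ell>0$,
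\[
\PP\big(|\hat\theta-\theta|>tQ/2+\ell/t\big)\le2e^{-\ell}.
\]
For each $j\ge1$, apply this with $\ell_j=\log(2j(j+1)/\alpha)$ and $t_j=\sqrt{2\ell_j/q_j}$, where $q_j=2^{1-j}$. The failure probabilities sum to at most $\alpha$. Outside these events, we may take $j=J$. Since $Q\le q_J<2Q$, this gives $|\hat\theta-\theta|\le\sqrt{2q_J\ell_J}\le2\sqrt{Q\ell_J}$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:mc}]
Given $(Z,P)$, the sampled weights $W_a'$ are $n/B$ times multinomial counts. They sum to $n$, vanish off the minimal elements, and have means $W_a$. For $|A|=k$, the conditional mean of $\prod_{a\in A}W'_a$ is $B(B-1)\cdots(B-k+1)B^{-k}\prod_{a\in A}W_a$. So Lemma~\ref{lem:neg} holds for $W'$, and the preceding proof applies. Finally, $\E[W_a'^2\mid Z,P]\le W_a^2+nW_a/B$.
\end{proof}

\subsection{Variance Bounds}

\begin{lemma}\label{lem:up}
Let $U$ be an up-set in a partial order with $m$ elements. A uniformly random linear extension begins with a member of $U$ with probability at most $|U|/m$.
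\end{lemma}

\begin{proof}
Let $p_i$ be the probability that position $i$ holds a member of $U$. If position $i$ does and position $i+1$ does not, the two elements are incomparable and can be swapped. This map is injective, so $p_i\le p_{i+1}$. Since $\sum_ip_i=|U|$, we get $p_1\le|U|/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Fix $a$ and $m\le n$. Let $N_j$ be the number of units $b\succeq a$ among the first $j$ arrivals. Let $\mathcal G$ be generated by $Z$, $P$ and the ordered list of the last $n-m$ arrivals. By Lemma~\ref{lem:swap}, given $\mathcal G$, the first $m$ arrivals form a uniform linear extension of the order that $P$ induces on them. The variable $N_m$ is $\mathcal G$-measurable, and Lemma~\ref{lem:up} gives
\[
\xi:=\PP(a\text{ is first}\mid\mathcal G)\le N_m/m .
\]
Since $W_a=n\E[\xi\mid Z,P]$, Jensen's inequality yields
\begin{equation}\label{eq:key}
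\E[W_a^2\mid Z_a]\le n^2\E[\xi^2\mid Z_a]\le\frac{n^2}m\E[\xi N_m\mid Z_a]=\frac nm\,\E[N_m\mid a\text{ is first},Z_a].
\end{equation}

\emph{Maximum overlap.} Suppose that $a$ is first. Condition on the first $j$ arrivals and their arms, and let $\sigma$ be the resulting state. The next arrival is uniform among $n-j$ units and has an independent arm. It lies above $a$ only if it overlaps one of the $N_j$ units already counted. For each arm $z$, at most $\Delta N_j$ of the remaining units do so under the fixed vector $\sigma^z$. Therefore
\[
\E[N_m\mid a\text{ is first},Z_a]\le\prod_{j=1}^{m-1}\Big(1+\frac\Delta{n-j}\Big)\le\exp\Big\{\frac{(m-1)\Delta}{n-m+1}\Big\}.
\]
Take $m=\lceil n/(\Delta+1)\rceil$. The exponent is at most $1$, so \eqref{eq:key} gives $\E[W_a^2\mid Z_a]\le e(\Delta+1)$. Because $W_a^2y_a^2=W_a^2Y_a(Z_a\one)^2$, both bounds involving $\Delta$ follow.

\emph{Largest eigenvalue.} Summing \eqref{eq:key} over $a$ gives $\E Q\le\E N/m$, where $N$ counts the units among the first $m$ that lie at or above the first arrival. Each such unit ends a path $a_0,\dots,a_k$ of distinct units in $H$, with $a_0$ first and with increasing positions at most $m$. There are at most $\one^\top(H-I)^k\one\le n(\lambda-1)^k$ paths with $k$ steps. Each is positioned in this way with probability
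\[
\binom{m-1}k\frac{1}{n(n-1)\cdots(n-k)}\le\frac1{n\,k!}\Big(\frac{m-1}{n-1}\Big)^k .
\]
Thus $\E N\le\exp\{(\lambda-1)(m-1)/(n-1)\}$. For $m=\lceil n/\lambda\rceil$ the exponent is at most $1$, and so $\E Q\le e\lambda/n$.

\emph{Average overlap.} Now let $\mathcal H_a$ be generated by $Z$, $P$ and the relative order of the units other than $a$. Let $K_a$ be the rank, in that relative order, of the first unit overlapping $a$, with $K_a=n$ if there is none. If $a$ is minimal, then given $\mathcal H_a$ its position is uniform on $\{1,\dots,K_a\}$. Otherwise it cannot be first. Arguing as in \eqref{eq:key},
\[
\E Q\le\sum_a\E\big[\PP(a\text{ is first}\mid\mathcal H_a)^2\big]=\sum_a\E\big[\I(a\text{ is first})/K_a\big]=\E[1/K],
\]
where $K$ is the value of $K_a$ for the first arrival.

Suppose that $K=k\le n/2$. Moving the first arrival to position $k$ gives another linear extension of $P$. By Lemma~\ref{lem:swap}, arrivals $k$ and $k+1$ overlap in the new order. The move is injective, so $\PP(K=k)$ is at most the probability that arrivals $k$ and $k+1$ overlap.

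Condition on the first $k-1$ arrivals and their arms, and let $\sigma$ be the state. If the next two arrivals $b,c$ have $\cR_b(\sigma^{Z_b})\cap\cR_c(\sigma^{Z_c})=\emptyset$, then by Definition~\ref{def:sc} they do not overlap. For each choice of the two arms, at most $\kappa n^2$ ordered pairs fail this condition. Hence
\[
\PP(K=k)\le\frac{\kappa n^2}{(n-k+1)(n-k)}\le4\kappa .
\]
If $\kappa>1/4$, the claimed bound holds because $Q\le1$. Otherwise let $k_0=\lfloor1/(4\kappa)\rfloor$, which lies in $[1,n/4]$. Then
\[
\E[1/K]\le4\kappa\sum_{k\le k_0}\frac1k+\frac1{k_0+1}\le4\kappa\Big(2+\log\frac1{4\kappa}\Big)\le4\kappa\log\frac e\kappa .
\]
Finally, $\hat V\le8M^2Q$ for bounded outcomes, and Theorem~\ref{thm:main} gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
Read $\sigma^{Z_a}$ as the completion of $\sigma$ by $\mathbf t^{a,Z_a}$. The proof of Lemma~\ref{lem:swap} is unchanged, and a minimal unit now reveals $Y_a(\mathbf t^{a,Z_a})$. The proofs of Lemma~\ref{lem:neg}, Theorem~\ref{thm:main}, inequality \eqref{eq:key} and the eigenvalue bound use the completions only through Lemma~\ref{lem:swap}.
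\end{proof}

\subsection{Minimax Rates}
All our lower bounds use exogenous graphs. They remain valid if the experimenter sees the whole neighborhood of an arriving unit before assigning it.

Parts 2 and 3 use the following prior. A fraction $\beta$ of the analysis units form $G$ groups of equal size. There are $G\ell$ randomization units, split uniformly at random into $G$ sets of size $\ell$. The $g$th set is the neighborhood of every member of group $g$. All other analysis units have fixed neighborhoods and zero outcomes. Independently of the graph, and independently for $z=0,1$, draw $\theta_z$ uniformly from $[0,1]$. Then draw $\xi_{1z},\dots,\xi_{Gz}$ independently from $\mathrm{Bernoulli}(\theta_z)$. Members of group $g$ have outcome $M\xi_{gz}$ if all their neighbors have treatment $z$, and outcome $0$ if the treatments are mixed. Thus $\mu=\beta M(\bar\xi_1-\bar\xi_0)$, where bars denote averages over groups.

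\begin{lemma}\label{lem:hidden}
Suppose that all randomization units have been assigned by a point in the arrival sequence that is determined by the order alone. Let $J_0$ be the number of groups with an arrival by that point, and let $\phi(j)=(1-j/G)/(j+3)$. Then every estimator has Bayes risk at least
\[
\tfrac18\beta^2M^2\;\E\,\phi\big(J_0+(G-J_0)2^{-\ell}\big).
\]
\end{lemma}

\begin{proof}
Call those $J_0$ groups early. Give the estimator the graph, the order, the design's random seed, and both values $\xi_{g0},\xi_{g1}$ for each early group. This can only reduce the Bayes risk. Let $z$ be a treatment given to at most half of the randomization units outside the early neighborhoods, with $z=0$ in case of a tie. Let $J_1$ be the total number of groups for which $\xi_{gz}$ is now known.

The set of revealed values is determined by the graph, the order, the seed and the early values. So the two arms are independent a posteriori, with the usual beta-binomial laws. Write $\hat\theta$ for the posterior mean of $\theta_z$. The posterior variance of $\bar\xi_z$ is
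\[
\frac{(G-J_1)(G+2)}{G^2(J_1+3)}\,\hat\theta(1-\hat\theta)\ge\phi(J_1)\,\E[\theta_z(1-\theta_z)\mid\text{data}].
\]
Hence the Bayes risk is at least $\beta^2M^2\,\E[\phi(J_1)\min_u\theta_u(1-\theta_u)]$.

Now condition on all the $\theta$'s and $\xi$'s, the order, the seed and the early neighborhoods. These determine $\T$ and $z$. Each remaining neighborhood is still a uniform $\ell$-subset of the remaining randomization units, so it has constant treatment $z$ with probability at most $2^{-\ell}$. The conditional mean of $J_1$ is therefore at most $J_0+(G-J_0)2^{-\ell}$. The function $\phi$ is convex and decreasing, $J_0$ is independent of the $\theta$'s, and $\E\min_u\theta_u(1-\theta_u)=1/8$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds in parts 1 and 3 follow from Theorems~\ref{thm:main} and~\ref{thm:var} and from $|\hat\mu|\le2M$.

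\emph{Part 1, lower bound.} Let $m=\dA\lfloor\dR/2\rfloor\ge\dA\dR/3$. Split $\cA$ into $\lceil n/m\rceil$ blocks of size at most $m$. Split each block into $\dA$ possibly empty classes of size at most $\lfloor\dR/2\rfloor$. In each block, create one randomization unit for every $1\le i\le j\le\dA$, and join it to classes $i$ and $j$. The degree bounds hold, and any two members of a block share a neighbor.

Draw independent uniform signs $\varepsilon_{B,z}$ for each block $B$ and arm $z$. A member of $B$ has outcome $M\varepsilon_{B,z}$ if all its neighbors have treatment $z$, and outcome $0$ if the treatments are mixed. Any assignment reveals at most one of the two signs of a block. However $\T$ is chosen, the unrevealed signs remain independent and uniform given the data. Since $\mu=\frac Mn\sum_B|B|(\varepsilon_{B,1}-\varepsilon_{B,0})$, the Bayes risk is at least
\[
\frac{M^2}{n^2}\sum_B|B|^2\ge\frac{M^2}{\lceil n/m\rceil}\ge\frac{M^2}6\min\Big\{1,\frac{\dA\dR}n\Big\}.
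\]

\emph{Part 2, upper bound.} Use independent $\mathrm{Bernoulli}(1/2)$ treatments. By Definition~\ref{def:sc}, $\T$ equals $1$ on $\cR_a(\T)$ if and only if it equals $1$ on $\cR_a(\one)$. In that case the two sets coincide and $y_a=Y_a(\one)$. So $\frac1n\sum_a2^{|R_a|}y_a\prod_{r\in R_a}T_r$ is unbiased for $\frac1n\sum_aY_a(\one)$.

Let $k_{ab}=|\cR_a(\one)\cap\cR_b(\one)|$. The covariance of summands $a$ and $b$ is at most $M^2(2^{k_{ab}}-1)\le M^2k_{ab}2^{\dA}/\dA$, by convexity. Since $\sum_bk_{ab}\le\dA\dR$, the variance is at most $M^22^{\dA}\dR/n$. The control arm is identical. Use the difference of the two estimators when $2^{\dA}\dR\le n$, and the constant $0$ otherwise. The arrival order plays no role.

\emph{Part 2, lower bound.} Use the prior with $G=\lfloor n/\dR\rfloor$ groups of size $\dR-1$ and with $\ell=\dA$, so that $\beta\ge1/4$. Take $G$ further analysis units as decoys. Their neighborhoods form a fixed partition of $\cR$ into sets of size $\dA$. Any remaining units have no neighbors. The degree bounds hold. Lemma~\ref{lem:hidden} applies with $J_0=0$ to every advance design. It also applies with $J_0=0$ to every sequential design if the decoys arrive first. The claim follows because
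\[
\phi(G2^{-\dA})\ge\frac{1}{2(G2^{-\dA}+3)}\ge\frac18\min\Big\{1,\frac{2^{\dA}\dR}n\Big\}.
\]

\emph{Part 3, lower bound.} Let $c=\lfloor(\kappa_0n-1)/2\rfloor$, so that $\kappa_0/5\le c/n\le\kappa_0/2$. Use the prior with $G=n-c$ groups of size one, and choose $\ell$ with $2^\ell\ge2G$. Each of the other $c$ units has all of $\cR$ as its neighborhood. Then $\kappa\le(1+2c)/n\le\kappa_0$ and $\beta\ge1/2$.

All treatments are fixed once one of these $c$ units has arrived. So Lemma~\ref{lem:hidden} applies with $J_0$ equal to the number of arrivals before the first of them. For integers $0\le j\le n/(4c)$, we have $j\le G/2$, and therefore
\[
\PP(J_0=j)\ge\frac cn\Big(1-\frac{jc}n\Big)\ge\frac c{2n},
\qquad
\phi\big(j+(G-j)2^{-\ell}\big)\ge\frac1{4(j+4)} .
\]
Summing over $j$ bounds the risk below by a constant multiple of $M^2(c/n)\log(en/c)$. This has the order of $M^2\kappa_0\log(e/\kappa_0)$.
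\end{proof}

\subsection{Experiments in Waves}
A \emph{pattern} $C$ is a nonempty set of analysis units, each with a wave and an arm, whose overlap graph is connected when exactly these units are enrolled. Let $|C|$ be its number of units. Its \emph{footprint} is the union of their neighborhoods in that run. Two patterns are \emph{compatible} if they have no analysis unit in common and their footprints are disjoint.

In any run, a randomization unit contacted by one component is contacted by no other. By induction over the lookups in time order, each component therefore behaves as it would alone. The same induction shows that pairwise compatible patterns, enrolled together, behave as they would alone. So enrollment outcomes correspond bijectively to families $\mathcal F$ of pairwise compatible patterns, and
\begin{equation}\label{eq:gas}
\PP(\mathcal F)=(1-h)^n\prod_{C\in\mathcal F}\zeta^{|C|},\qquad\zeta=\frac h{4L(1-h)} .
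\end{equation}
Relabeling the waves of a pattern by a strictly increasing map changes none of its sessions. In particular, it preserves the footprint.

For $A\subset\cA$ with given arms $(z_a)_{a\in A}$, let $\E^A$ refer to the following auxiliary experiment. The members of $A$ are placed, with those arms, in an extra wave $0$, and all other units are enrolled as usual. The same decomposition into patterns holds there. For $a\in A$, let $j_a$ be the number of waves among $1,\dots,2L$ that its component occupies. Let $\mathcal E$ be the event that the members of $A$ lie in distinct components and that $j_a\le L$ for all of them.

\begin{lemma}\label{lem:shift}
Fix waves $k_a\le L$ for $a\in A$. Let $\mathcal I$ be the event that each $a\in A$ is enrolled in wave $k_a$ with arm $z_a$. For every function $\psi$ of $(j_a)_{a\in A}$,
\[
\E\Big[\I(\mathcal I)\,\psi\prod_{a\in A}\widetilde W_a\Big]=(2L)^{-|A|}\,\E^A[\psi\,\I(\mathcal E)] .
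\]
\end{lemma}

\begin{proof}
Both sides sum over families in which the members of $A$ lie in distinct patterns, each alone in the earliest wave of its pattern. Group together families that differ only in which $j_a$ later waves these patterns use, keeping the relative order of those waves. This choice affects neither compatibility nor probability. For each $a$, there are $\binom L{j_a}$ choices on the left and $\binom{2L}{j_a}$ on the right. On the left, $a$ also contributes the probability $h/(4L)$ of its wave and arm, together with its weight. The identity follows because
\[
\frac h{4L}\cdot\binom L{j_a}\cdot\frac2h\binom{2L}{j_a}\Big/\binom L{j_a}=\frac1{2L}\binom{2L}{j_a}. \qedhere
\]
\end{proof}

The next lemma adapts the classical way of counting lattice animals through percolation probabilities \citep{kesten}.

\begin{lemma}\label{lem:animal}
For every $a$, $\sum_{C\ni a}(4eLD)^{-|C|}\le1/D$. If $\eta\le1/(4e)$, then $\E^{\{a\}}4^{j_a}\le e$ for either arm of $a$.
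\end{lemma}

\begin{proof}
Temporarily use enrollment probability $1/D$. A pattern $C$ is a component if its units are enrolled as specified and no other unit able to contact its footprint is enrolled. There are at most $(D-1)|C|$ such other units, and $(1-1/D)^{D-1}\ge1/e$. So $C$ is a component with probability at least $(4eLD)^{-|C|}$. For patterns containing $a$, these events are disjoint and imply that $a$ is enrolled. This proves the first claim.

In the auxiliary experiment, the same argument gives $\sum_C(4eLD)^{-(|C|-1)}\le e$, where $C$ ranges over the possible components of $a$. With enrollment probability $\eta/D$, each such $C$ has probability at most $(\eta/(4LD))^{|C|-1}$. The second claim follows because $j_a\le|C|-1$ and $4\eta\le1/e$.
\end{proof}

We also use the cluster expansion of \citet{kp}, in the form given by \citet[Chapter 5]{fv}. Consider a finite set of patterns with a symmetric incompatibility relation under which each pattern is incompatible with itself. For complex weights $w$, let $\Xi(w)=\sum_{\mathcal F}\prod_{C\in\mathcal F}w(C)$, summed over pairwise compatible families. There are real coefficients $\varphi(C_1,\dots,C_k)$, depending only on the relation, with the following property. If
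\begin{equation}\label{eq:kp}
\sum_{C'\text{ incompatible with }C}|w(C')|\,e^{|C'|}\le|C|\qquad\text{for every }C,
\end{equation}
then
\[
\Xi(w)=\exp\Big\{\sum_{k\ge1}\sum_{C_1,\dots,C_k}\varphi(C_1,\dots,C_k)\prod_iw(C_i)\Big\},
\]
and the absolute values of the terms of this series sum to at most $\sum_C|w(C)|e^{|C|}$.

\begin{proof}[Proof of Theorem~\ref{thm:waves}]
\emph{Part 1.} For $j\le L$, the ratio $\binom{2L}j/\binom Lj$ is the product of the first $j$ terms of the increasing sequence $(2L-i)/(L-i)$, $0\le i<L$. The product of all $L$ terms is $\binom{2L}L\le4^L$, so the ratio is at most $4^j$. Apply Lemma~\ref{lem:shift} with $A=\{a\}$ and $\psi=(2/h)4^{j_a}$, and sum over the $2L$ choices of wave and arm. Lemma~\ref{lem:animal} gives $\E\widetilde W_a^2\le2e/h$, which proves the bound on $\E\tilde V$. It also gives $\PP^{\{a\}}(j_a>L)\le e\,4^{-L-1}\le n^{-2}$.

An eligible unit in wave $k$ is the first to contact each of its neighbors, so $y_a=Y_a(Z_a\one,k)$. Let $X_a^\pm$ be the positive and negative parts of $\widetilde W_as_ay_a$. Let $m_a^\pm$ be the average of $((2z-1)Y_a(z\one,k))^\pm$ over $z\in\{0,1\}$ and $k\le L$. Then $\bar\mu=\frac2n\sum_a(m_a^+-m_a^-)$. For either sign and $a\ne b$, Lemma~\ref{lem:shift} with $\psi=1$ gives
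\[
(1-n^{-2})\,m_a^\pm\le\E X_a^\pm\le m_a^\pm,\qquad\E[X_a^\pm X_b^\pm]\le m_a^\pm m_b^\pm .
\]
The first pair of inequalities bounds the bias by $2M/n^2$. Together, the inequalities give $\operatorname{Cov}(X_a^\pm,X_b^\pm)\le2M^2/n^2$. Therefore
\[
\Var(\tilde\mu)\le\frac8{n^2}\Big[\Var\Big(\sum_aX_a^+\Big)+\Var\Big(\sum_aX_a^-\Big)\Big]\le\E\tilde V+\frac{32M^2}{n^2}.
\]

\emph{Part 2.} Let $N=n/D$. Since $\eta\le1/2000$, we have $256e\zeta\le(4eLD)^{-1}$. A pattern incompatible with $C$ must contain a member of $C$ or a unit able to contact its footprint. There are at most $D|C|$ such units. By Lemma~\ref{lem:animal}, condition \eqref{eq:kp} holds whenever $|w(C)|\le(256\zeta)^{|C|}$, and
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\sum_{C_1,\dots,C_k}|\varphi(C_1,\dots,C_k)|\,(256\zeta)^{\sum_i|C_i|}\le N .
\end{equation}
Let $g$ be a real function on patterns and let $X_g=\sum_{C\in\mathcal F}g(C)$. By \eqref{eq:gas}, $\E e^{\mathrm iuX_g}$ is the ratio of the values of $\Xi$ at the weights $\zeta^{|C|}e^{\mathrm iug(C)}$ and $\zeta^{|C|}$. For real $u$ it therefore equals $e^{F_g(u)}$, where
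\[
F_g(u)=\sum_{k\ge1}\sum_{C_1,\dots,C_k}\varphi(C_1,\dots,C_k)\,\zeta^{\sum_i|C_i|}\Big(e^{\mathrm iu\sum_ig(C_i)}-1\Big).
\]
If $|g(C)|\le b^{|C|}$ with $b\ge2$, then $|\sum_ig(C_i)|\le b^{\sum_i|C_i|}$. So \eqref{eq:sum} justifies termwise differentiation and gives
\begin{equation}\label{eq:der}
\sup_u|F_g^{(p)}(u)|\le N\qquad\text{whenever }p\ge1\text{ and }b^p\le256 .
\end{equation}

A pattern has at most one eligible member. Let $g(C)=h\widetilde W_as_ay_a/(2M)$ if $a$ is that member, and let $g(C)=0$ if there is none. Then $|g(C)|\le4^{|C|}$. With $\gamma=4M/(\eta N)$, we have $\tilde\mu=\gamma X_g$ and $\tilde V=2\gamma^2X_{g^2}$.

Let $\tau^2=\Var(X_g)$. The hypothesis says that $\tau^2/N^{2/3}\to\infty$. By \eqref{eq:der}, $\tau^2\le N$, so $N\to\infty$ and $\tau\to\infty$. Taylor's theorem and \eqref{eq:der} with $(b,p)=(4,3)$ give
\[
F_g(u/\tau)=\frac{\mathrm iu\,\E X_g}\tau-\frac{u^2}2+O\Big(\frac{|u|^3N}{\tau^3}\Big),
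\]
and the remainder tends to zero. Hence $(\tilde\mu-\E\tilde\mu)/\sqrt{\Var(\tilde\mu)}$ converges in distribution to $\mathcal N(0,1)$.

Next, apply \eqref{eq:der} to $g^2$ with $(b,p)=(16,2)$. This gives $\Var(X_{g^2})\le N$, and so $\Var(\tilde V)/\Var(\tilde\mu)^2\le4N/\tau^4\to0$. Finally, the hypothesis implies $n^{4/3}\Var(\tilde\mu)\to\infty$. By part 1, the bias is then $o(\sqrt{\Var(\tilde\mu)})$, and $\E\tilde V\ge(1-o(1))\Var(\tilde\mu)$. Both limits and the coverage statement follow.
\end{proof}

\end{document}
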